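\documentclass[10pt,a4paper]{article}
\usepackage[textheight=640pt]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,float}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CW}{\operatorname{CW}}
\newcommand{\AR}{\widetilde{\mathrm R}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\mm}[1]{\langle #1\rangle}

\title{Attaining the Barriers for Rectangular Matrix Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We study how close algorithms can come to the barriers for rectangular matrix multiplication of Christandl, Le~Gall, Lysikov and Zuiddam. We prove that their barrier for catalytic methods is exactly attained, for every tight sum of matrix multiplication blocks, once the catalyticity exceeds an explicit threshold. The threshold is zero for sums with a shared leg. For the Coppersmith--Winograd tensor $\CW_q$ it is $O(1/\log q)$ for each fixed shape, and $O(1/q)$ at the dual exponent. In particular, we determine the best dual exponent obtainable from $\CW_q$ by arbitrary degenerations up to an additive $O(1/q)$. It is asymptotic to $2/\log_2 q$. We do not improve the known bounds on $\omega$ or $\alpha$.

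\tableofcontents

\section{Introduction}

Suppose that we build a matrix multiplication algorithm from a fixed tensor $T$, and may degenerate its powers in any way we like. How fast can the algorithm be?

Let $\omega(p)$ be the exponent of multiplying an $n\times n$ matrix by an $n\times\lceil n^p\rceil$ matrix. Put $\omega=\omega(1)$, and let the dual exponent $\alpha$ be the largest $p$ with $\omega(p)=2$. Christandl, Le~Gall, Lysikov and Zuiddam~\cite{CLLZ} gave a \emph{barrier}, that is, a lower bound on every upper bound on $\omega(p)$ that comes from $T$. For the Coppersmith--Winograd tensors it lies far from what the laser method achieves. With $\CW_6$, for instance, it excludes dual exponents above about $0.541$, while the laser method reached $0.3214$ over all the tensors $\CW_q$~\cite{WXXZ}.

Either the barrier or the constructions could be to blame for such a gap. The goal of this paper is to identify a range of parameters in which the barrier is the exact answer, and to bound its error outside that range.

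\subsection{Methods and their catalyticity}

A method based on $T$ extracts $s$ independent matrix products of shape $n\times n\times n^p$ from a power of $T$. Following~\cite{CLLZ}, it is \emph{$\kappa$-catalytic} if $s$ is at least of order $n^\kappa$. We write $\omega_T(p,\kappa)$ for the infimum of the bounds on $\omega(p)$ given by such methods (Definition~\ref{def:method}). The case $\kappa=0$ places no restriction on the method. The laser method is catalytic, and the barrier of~\cite{CLLZ} increases with $\kappa$.

\subsection{History of barriers and constructions}

Ambainis, Filmus and Le~Gall~\cite{AFL} proved a barrier for the laser method, and Alman and Vassilevska Williams~\cite{AW} proved one for monomial degenerations. Alman~\cite{Alm} and Christandl, Vrana and Zuiddam~\cite{CVZ} treated arbitrary degenerations in the square case. The rectangular and catalytic barriers of~\cite{CLLZ} are computed from Strassen's support functionals~\cite{Str91}.

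In 2026, OpenAI proved $\omega\le 9/4$~\cite{OA}, following a companion paper with $\omega<2.258$ and $\alpha>0.465$~\cite{OB}. Uznanski~\cite{Uzn} extended the argument to rectangular products and obtained $\alpha\ge1/2$ in characteristic zero. A matching lower bound on $\omega$ has since been announced by OpenAI; see the account in~\cite{BT}. Our proofs do not use it.

One ingredient of~\cite{OA} is a lemma that separates tensors sharing a leg. It is developed further in~\cite{Li,Lu,ABZ,DLSW}. These works, and~\cite{OB}, are the closest to ours on the constructive side. We combine that lemma with the hashing of Coppersmith and Winograd~\cite{CW,Cop}. Neither ingredient is new. What we add is that together they can preserve all three entropies on which the barrier depends, and the consequences of this below.

\subsection{New results on attaining the barriers}

Logarithms and entropies are in base $2$. The field is arbitrary unless stated otherwise.

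\subsubsection{Numerical illustration for the dual exponent}

Let $\alpha_q(\kappa)$ be the supremum of the $p\ge0$ with $\omega_{\CW_q}(p,\kappa)=2$, or zero if there is no such $p$. For $q\ge2$ put
\begin{gather*}
r=q+2,\qquad t=\frac{\sqrt{q^2+12}-q}{6},\qquad
A_q=\log_r\frac{4(1-t^2)^2}{t}-1,\\
g_q=\frac2r\log r+\frac qr\log\frac rq,\qquad
\kappa_q=\frac{2g_q}{\log r-g_q}.
\end{gather*}
The number $A_q$ is the barrier of~\cite{CLLZ} in closed form. As $q\to\infty$ we have $A_q\sim2/\log q$ and $\kappa_q\sim4/q$.

\begin{theorem}\label{th:dual}
Let $q\ge2$.
\begin{enumerate}
\item[\upshape(i)] Without any restriction on the method,
\[
A_q-\frac4{q+2}\ \le\ A_q-(1-\alpha)\frac{g_q}{\log r}\ \le\ \alpha_q(0)\ \le\ A_q .
\]
\item[\upshape(ii)] If $\kappa_q\le\kappa\le 2A_q/(1-A_q)$, then $\alpha_q(\kappa)=A_q-\frac\kappa2(1-A_q)$.
\end{enumerate}
\end{theorem}

Table~\ref{tab} shows the two bounds of part (i) closing in on each other.

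\begin{table}[H]
\centering
\begin{tabular}{rccc}
\toprule
$q$ & $\alpha_q(0)\ge$ & $\alpha_q(0)\le$ & $\kappa_q\le$\\
\midrule
5&0.353&0.559&1.39\\
6&0.363&0.541&1.10\\
10&0.374&0.489&0.60\\
30&0.341&0.382&0.18\\
100&0.283&0.296&0.049\\
1000&0.199&0.201&0.005\\
\bottomrule
\end{tabular}
\caption{The bounds of Theorem~\ref{th:dual}. The lower bounds are for characteristic zero and use $\alpha\ge1/2$ from~\cite{Uzn}.}
\label{tab}
\end{table}

\subsubsection{The result in tensor language}

We write $\mm{a,b,c}=\sum_{i\le a,\,j\le b,\,k\le c}x_{ij}y_{jk}z_{ki}$ for the matrix multiplication tensor, $\mm{s}$ for the diagonal tensor of size $s$, and $\AR(T)$ for the asymptotic rank of $T$. We consider the following class of intermediate tensors.

\begin{definition}
A \emph{tight block tensor} is a tensor whose variables on each leg are divided into parts, labelled by distinct vectors in some $\ZZ^e$, such that every nonzero block $(i,j,k)$ satisfies two conditions. First, $i+j+k=0$. Second, as a tensor on the spaces spanned by its three parts, the block is isomorphic to a matrix multiplication tensor.
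\end{definition}

The class contains the big and the little Coppersmith--Winograd tensors, and it is closed under Kronecker products. Let $P$ be a probability distribution on the nonzero blocks. For a leg $\ell\in\{1,2,3\}$, let $h_\ell(P)$ be the entropy of the label on that leg, and let
\[
H_\ell(P)=h_\ell(P)+\EE_P\log(\text{size of the part on leg }\ell).
\]
Define
\[
\gamma(P)=\min_{\{a,b,c\}=\{1,2,3\}}\bigl(h_a(P)+|h_b(P)-h_c(P)|\bigr)
\]
and
\begin{equation}\label{eq:rho}
\rho(p,\kappa)=\max_P\ \min\Bigl\{\frac{H_1(P)}{2+\kappa},\ \frac{H_2(P)}{1+p+\kappa},\ \frac{H_3(P)}{1+p+\kappa}\Bigr\}.
\end{equation}
We assume throughout that $\rho(p,\kappa)>0$.

\begin{theorem}\label{th:main}
Let $T$ be a tight block tensor and let $p,\kappa\ge0$. Suppose that some maximiser $P$ in~\eqref{eq:rho} satisfies $\gamma(P)\le\kappa\,\rho(p,\kappa)$. Then
\[
\omega_T(p,\kappa)=\frac{\log\AR(T)}{\rho(p,\kappa)}-\kappa,
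\]
and this number equals the support functional barrier of~\cite{CLLZ}.
\end{theorem}

The hypothesis involves only the entropies of the labels. These stay bounded for $\CW_q$, while $\rho$ grows like $\log q$. This gives the following.

\begin{theorem}\label{th:cw}
Let $q\ge3$ and $p\ge0$. The barrier of~\cite{CLLZ} equals $\omega_{\CW_q}(p,\kappa)$ whenever
\[
\kappa\ \ge\ \frac{2.4\,\max\{2,1+p\}}{\log(q/2)} .
\]
\end{theorem}

Thus for each fixed $p$ and $\kappa>0$, the barrier is exact for all but finitely many~$q$. If the blocks of $T$ all share one leg, then $\gamma=0$ and the barrier is exact for all $p$ and all $\kappa\ge0$ (Section~\ref{sec:shared}).

\subsubsection{What remains open}

These results fall short of the main question about the Coppersmith--Winograd tensors, which is the value of $\omega_{\CW_q}(p,0)$ for small $q$. In particular, we do not decide whether any $\CW_q$ yields $\omega\le9/4$. Our constructions give no new bound on $\omega$ or $\alpha$. They measure the power of a given intermediate tensor.

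Some threshold on $\kappa$ should be needed. For $\CW_2$ with $p=1$ and $\kappa=0$ the barrier is about $2.178$, which is below the announced value of $\omega$.

\subsection{Overview of the next sections}

Section~\ref{sec:methods} defines the methods, restates the barrier and recalls Strassen's duality. Section~\ref{sec:attain} proves a lower bound on every spectral point of a tight block tensor and deduces Theorem~\ref{th:main}. Section~\ref{sec:explicit} carries out the computations for specific tensors.

\section{Methods, barriers and spectral points}\label{sec:methods}

We write $S\le T$ for restriction and $S\unlhd T$ for degeneration.

\begin{definition}[\cite{CLLZ}]\label{def:method}
A \emph{$\kappa$-catalytic $T$-method} for $\omega(p)$ is a sequence of degenerations $\mm{n,n,m}^{\oplus s}\unlhd T^{\otimes k}$ with $n\to\infty$, $m\ge n^{p-o(1)}$ and $s\ge Cn^\kappa$ for a constant $C>0$. It gives the bound
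\[
\omega(p)\le\liminf\bigl(k\log_n\AR(T)-\log_n s\bigr).
\]
We let $\omega_T(p,\kappa)$ be the infimum of the right-hand side over all such methods.
\end{definition}

\subsection*{The barrier}

For a probability vector $\theta=(\theta_1,\theta_2,\theta_3)$, Strassen's upper support functional is
\[
\zeta^\theta(T)=\min_{S\cong T}\ \max_{Q}\ 2^{\sum_\ell\theta_\ell H(Q_\ell)},
\]
where $Q$ ranges over the distributions on the support of $S$ and $Q_1,Q_2,Q_3$ are its marginals. Put
\[
(c_1,c_2,c_3)=(2+\kappa,\ 1+p+\kappa,\ 1+p+\kappa).
\]
The barrier theorem of~\cite{CLLZ} for asymptotic $T$-methods, applied to $\zeta^\theta$, states that
\begin{equation}\label{eq:barrier}
\omega_T(p,\kappa)\ \ge\ B_T(p,\kappa):=\max_\theta\frac{\sum_\ell\theta_\ell c_\ell}{\log\zeta^\theta(T)}\,\log\AR(T)-\kappa .
\end{equation}

\begin{lemma}\label{lem:barrier}
For a tight block tensor, $B_T(p,\kappa)\ge\log\AR(T)/\rho(p,\kappa)-\kappa$.
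\end{lemma}
\begin{proof}
A distribution $Q$ on the support induces a distribution $P$ on the blocks, and $H(Q_\ell)\le H_\ell(P)$ by the chain rule. Hence $\log\zeta^\theta(T)\le\max_P\sum_\ell\theta_\ell H_\ell(P)$.

The functions $H_\ell$ are concave. By the minimax theorem there is a probability vector $\lambda$ with $\max_P\sum_\ell\lambda_\ell H_\ell(P)/c_\ell=\rho(p,\kappa)$. For $\theta_\ell$ proportional to $\lambda_\ell/c_\ell$ we get $\log\zeta^\theta(T)\le\rho(p,\kappa)\sum_\ell\theta_\ell c_\ell$. Insert this in~\eqref{eq:barrier}.
\end{proof}

\subsection*{Spectral points}

A \emph{spectral point} is a map $F$ from tensors to nonnegative reals that is monotone under restriction, additive under $\oplus$, multiplicative under $\otimes$, and satisfies $F(\mm1)=1$. We use the following results of Strassen~\cite{Str87,Str88}.

\begin{enumerate}
\item[(S1)] Spectral points are monotone under degeneration and are at most the asymptotic rank. Asymptotic rank is unchanged by field extension.
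\item[(S2)] If $F(S)\le F(T)$ for all spectral points $F$, then $S^{\otimes M}\le\mm{2^{o(M)}}\otimes T^{\otimes M}$ as $M\to\infty$. If $\min_FF(T)>1$, then some power of $T$ restricts to $\mm2$.
\item[(S3)] For each $F$ there are $d_{12},d_{13},d_{23}\in[0,1]$ with $F(\mm{a,b,c})=a^{d_{13}}b^{d_{12}}c^{d_{23}}$ and $d_{12}+d_{13}+d_{23}\ge2$.
\end{enumerate}

Define $\sigma_1,\sigma_2,\sigma_3$ by $\sigma_a+\sigma_b=d_{ab}$, and let $\Sigma=\sigma_1+\sigma_2+\sigma_3$. By (S3) we have $\Sigma\ge1$, and so $\sigma_1=\Sigma-d_{23}\ge0$. Likewise $\sigma_2,\sigma_3\ge0$. A matrix multiplication tensor whose legs have dimensions $n_1,n_2,n_3$ has value $n_1^{\sigma_1}n_2^{\sigma_2}n_3^{\sigma_3}$.

\begin{lemma}\label{lem:dual}
Let $\rho>0$. Suppose that every spectral point satisfies
\begin{equation}\label{eq:goal}
\log F(T)\ \ge\ \rho\,\bigl(\kappa+2\sigma_1+(1+p)(\sigma_2+\sigma_3)\bigr).
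\end{equation}
Then $\omega_T(p,\kappa)\le\log\AR(T)/\rho-\kappa$.
\end{lemma}
\begin{proof}
The bracket in~\eqref{eq:goal} equals $\kappa+d_{12}+d_{13}+pd_{23}$ and is at least $\Sigma\ge1$. So $F(T)\ge2^\rho$ for all $F$, and by (S2) there is a constant $c$ with $\mm4\le T^{\otimes c}$.

For a large integer $k$ let $n=\lfloor2^{\rho k}\rfloor$, $m=\lceil n^p\rceil$ and $s=\lceil n^\kappa\rceil$. Then
\[
F(\mm{n,n,m}^{\oplus s})\le4\,n^{\kappa+d_{12}+d_{13}+pd_{23}}\le4F(T)^k\le F(T^{\otimes(k+c)})
\]
for all $F$. By (S2),
\[
\mm{n^M,n^M,m^M}^{\oplus s^M}\le T^{\otimes((k+c)M+o(M))}.
\]
These restrictions form a $\kappa$-catalytic method whose bound is at most $(k+c)\log_n\AR(T)-\kappa$. Let $k\to\infty$.
\end{proof}

\section{Attaining the barriers}\label{sec:attain}

Fix a spectral point $F$ and write $d=d_{23}=\sigma_2+\sigma_3$.

\subsection{Sums with a shared leg}

The next lemma is a form of the separation lemma of~\cite{OA}; see also~\cite{Li,Lu}. We include the short proof.

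\begin{lemma}\label{lem:sep}
Let $S=S_1+\dots+S_L$, where the $S_a$ have pairwise disjoint sets of $y$-variables and pairwise disjoint sets of $z$-variables. Then $F(S)\ge\frac12L^d\min_aF(S_a)$.
\end{lemma}
\begin{proof}
Let $\Pi=\sum_{h,j=1}^Lx_hy_jz_{h+j}$. This is polynomial multiplication, which has rank $2L-1$ over an infinite field. So $F(\Pi)\le2L-1$ by (S1).

In $S\otimes\Pi$ an $x$-variable carries an index $h$, a $y$-variable carries a pair $(a,j)$, and a $z$-variable carries a pair $(a,k)$. Multiply these variables by
\[
\varepsilon^{h^2},\qquad\varepsilon^{2aj+a^2},\qquad\varepsilon^{-2ak},
\]
respectively. Every term has $k=h+j$, so it is multiplied by $\varepsilon^{(h-a)^2}$. As $\varepsilon\to0$, exactly the terms with $h=a$ remain. Those with a given $a$ form a copy of $S_a\otimes\mm{1,1,L}$, and different values of $a$ use disjoint variables on all three legs. Therefore $(2L-1)F(S)\ge L^d\sum_aF(S_a)$.
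\end{proof}

\subsection{Hashing one leg}

The laser method makes the blocks disjoint on all three legs. We make them disjoint on the last two legs only, and leave the rest to Lemma~\ref{lem:sep}. For a distribution $P$ on the blocks of a tight block tensor, put
\[
v(P)=\sum_\ell\sigma_\ell\bigl(H_\ell(P)-h_\ell(P)\bigr).
\]
This is the expected logarithm of the value of $F$ on a block.

\begin{lemma}\label{lem:hash}
For every tight block tensor $T$ and every $P$,
\[
\log F(T)\ \ge\ (1-d)\,h_1(P)+d\min\{h_2(P),h_3(P)\}+v(P).
\]
\end{lemma}
\begin{proof}
By continuity we may assume that $P$ is rational. Let $N$ be a multiple of its denominators. The parts of $T^{\otimes N}$ are labelled by sequences $I,J,K\in(\ZZ^e)^N$. Keep only the sequences whose types are the three marginals of $P$. Their numbers are $N_\ell=2^{Nh_\ell(P)-o(N)}$.

Let $\mathcal T$ be the set of triples $(I,J,K)$ whose block is still nonzero. It is nonempty, and any two entries of a triple determine the third. The dimensions of a block depend only on the three types, so every block in $\mathcal T$ has value $2^{Nv(P)}$, whatever its joint type. By symmetry under permutations of the $N$ positions, each retained sequence on leg $\ell$ lies in exactly $D_\ell=|\mathcal T|/N_\ell$ triples.

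\emph{The hash functions.} Put $D=\max\{D_2,D_3\}$. Choose an odd prime $M\ge4D$ that also exceeds every difference of two label coordinates of $T$. By Bertrand's postulate we can take $M=O(D)$, so that $M\le2^{O(N)}$. By the theorem of Salem and Spencer~\cite{SS} there is a set $B\subseteq\ZZ_M$ with $|B|/M\ge2^{-o(N)}$ in which $b_1+b_2=2b_3$ forces $b_1=b_2=b_3$.

Take the Kronecker product with $\mm{1,1,M}$. The parts on the second and third legs are now labelled by $(J,u)$ and $(K,u)$ with $u\in\ZZ_M$, and every nonzero block has the same $u$ on both legs. For independent uniform $b\in\ZZ_M$ and $w\in(\ZZ_M^e)^N$ define
\[
\phi_1(I)=b+w\cdot I,\qquad
\phi_2(J,u)=u+w\cdot J,\qquad
\phi_3(K,u)=\tfrac12(b+u-w\cdot K).
\]
Since $I+J+K=0$, every nonzero block satisfies $\phi_1+\phi_2=2\phi_3$. Each triple in $\mathcal T$ has exactly one $u$ for which the three values are equal. We call $(J,u)$ and $(K,u)$, for this $u$, the parts of the triple.

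\emph{Good triples.} Call $(I,J,K)\in\mathcal T$ \emph{good} if $\phi_1(I)\in B$, and every other triple $(I',J',K')\in\mathcal T$ with $J'=J$ or $K'=K$ has $\phi_1(I')\ne\phi_1(I)$. There are at most $2D$ such other triples, and each has $I'\ne I$. The values of $\phi_1$ on distinct sequences are uniform and pairwise independent. So a triple is good with probability at least
\[
\frac{|B|}M\Bigl(1-\frac{2D}M\Bigr)\ge\frac{|B|}{2M}.
\]
Fix $b$ and $w$ for which at least $|\mathcal T||B|/(2M)$ triples are good.

Keep the parts $I$ with $\phi_1(I)\in B$ and the parts $(J,u)$ and $(K,u)$ of good triples. Set all other variables to zero. A surviving block has all three hash values in $B$, so these values are equal. Suppose that it has first part $I'$, and that its second part $(J,u)$ belongs to the good triple $(I,J,K)$. Then $\phi_1(I')=\phi_2(J,u)=\phi_1(I)$, so goodness gives $I'=I$. The surviving blocks are therefore exactly those of the good triples. The same argument shows that two different good triples have different parts on the second leg and different parts on the third leg.

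\emph{The value.} The remaining tensor is a direct sum over $I$. The summand for $I$ is a sum of $L_I\le D_1$ blocks to which Lemma~\ref{lem:sep} applies. As $d\le1$, we have $L_I^d\ge L_ID_1^{d-1}$ when $L_I\geq1$. Hence
\[
F(T)^NM^d\ \ge\ \tfrac12\,2^{Nv(P)}D_1^{d-1}\sum_IL_I\ \ge\ 2^{Nv(P)}\,N_1D_1^d\,\frac{|B|}{4M}.
\]
Now use $M=O(D)$ and $D_1/D=\min\{N_2,N_3\}/N_1$, take logarithms, divide by $N$ and let $N\to\infty$.
\end{proof}

\subsection{A lower bound on every spectral point}

\begin{theorem}\label{th:spec}
For every tight block tensor $T$, every distribution $P$ on its blocks and every spectral point $F$,
\[
\log F(T)\ \ge\ \sum_\ell\sigma_\ell H_\ell(P)-(\Sigma-1)\,\gamma(P).
\]
\end{theorem}
\begin{proof}
We omit the argument $P$. The statement is invariant under permuting the legs. So we may assume that $\eta=h_3-h_2\ge0$ and $\gamma=h_1+\eta$.

For an integer $k$ let $L=\lceil2^{k\eta}\rceil$. View $\mm{1,L,1}=\sum_{j\le L}x_jy_jz$ as a tight block tensor with $L$ blocks of size one, labelled $(j,-j,0)$. Apply Lemma~\ref{lem:hash} to $T^{\otimes k}\otimes\mm{1,L,1}$, with the product of $P^{k}$ and the uniform distribution. The three label entropies are $kh_1+\log L$, $kh_2+\log L$ and $kh_3$, and the second is at least the third. We obtain
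\[
k\log F(T)+(\sigma_1+\sigma_2)\log L\ \ge\ (1-d)(kh_1+\log L)+dkh_3+kv .
\]
Divide by $k$ and let $k\to\infty$. This gives
\[
\log F(T)\ \ge\ (1-d)\gamma+dh_3-(\sigma_1+\sigma_2)\eta+v .
\]
Since $1-d=\sigma_1-(\Sigma-1)$ and $d=\sigma_2+\sigma_3$, the right-hand side equals $\sum_\ell\sigma_\ell h_\ell+v-(\Sigma-1)\gamma$.
\end{proof}

The error term explains the role of catalyticity. If $\mm{n,n,m}^{\oplus s}$ has leg dimensions $n_1,n_2,n_3$, then the logarithm of its value is $\sum_\ell\sigma_\ell\log n_\ell-(\Sigma-1)\log s$. So $\log s$ enters exactly as $\gamma$ does.

\subsection{Catalytic methods}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Write $\rho=\rho(p,\kappa)$. We have $H_\ell(P)\ge\rho c_\ell$ and $\gamma(P)\le\rho\kappa$. As $\sigma_\ell\ge0$ and $\Sigma\ge1$, Theorem~\ref{th:spec} gives
\[
\log F(T)\ \ge\ \rho\sum_\ell\sigma_\ell c_\ell-(\Sigma-1)\rho\kappa
=\rho\bigl(\kappa+2\sigma_1+(1+p)(\sigma_2+\sigma_3)\bigr).
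\]
By Lemma~\ref{lem:dual}, Lemma~\ref{lem:barrier} and~\eqref{eq:barrier},
\[
\omega_T(p,\kappa)\le\frac{\log\AR(T)}\rho-\kappa\le B_T(p,\kappa)\le\omega_T(p,\kappa).\qedhere
\]
\end{proof}

\subsection{Methods without catalyticity}

When $\kappa=0$ we can pay for the error term on the second and third legs only. This leaves the first leg intact, as the dual exponent requires.

\begin{theorem}\label{th:free}
Let $T$ be a tight block tensor. Suppose that $P$ and $\rho>0$ satisfy
\[
H_1(P)\ge2\rho,\qquad
\min\{H_2(P),H_3(P)\}-\frac{1-\alpha}2\,\gamma(P)\ge(1+p)\rho .
\]
Then $\omega_T(p,0)\le\log\AR(T)/\rho$.
\end{theorem}
\begin{proof}
From $\omega(\alpha)=2$ and (S1) we get $d_{12}+d_{13}+\alpha d\le2$. This says that $2\sigma_1+(1+\alpha)d\le2$, and hence
\[
\Sigma-1=\sigma_1+d-1\le\frac{1-\alpha}2(\sigma_2+\sigma_3).
\]
Theorem~\ref{th:spec} now gives~\eqref{eq:goal} with $\kappa=0$. Apply Lemma~\ref{lem:dual}.
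\end{proof}

\section{Explicit computations}\label{sec:explicit}

\subsection{Tensors with a shared leg}\label{sec:shared}

Suppose that one leg of the tight block tensor $T$ consists of a single part. The labels on the other two legs then determine each other. So $\gamma(P)=0$ for all $P$, and Theorem~\ref{th:main} gives $\omega_T(p,\kappa)=B_T(p,\kappa)$ for all $p,\kappa\ge0$.

An example is Strassen's tensor $\sum_{i=1}^q(x_iy_iz_0+x_iy_0z_i)$, of asymptotic rank $q+1$~\cite{Str87}. For $q=4$ we always have $H_1=2$, and the uniform distribution on the two blocks has $H_2=H_3=2$. Thus $\rho(1,0)=1$, and the best bound on $\omega$ obtainable from this tensor is exactly $\log5\approx2.322$.

\subsection{The Coppersmith--Winograd tensors}

The tensor
\[
\CW_q=x_0y_0z_{q+1}+x_0y_{q+1}z_0+x_{q+1}y_0z_0+\sum_{i=1}^q(x_0y_iz_i+x_iy_0z_i+x_iy_iz_0)
\]
has asymptotic rank $r=q+2$. On each leg, give degree $0$ to the index $0$, degree $1$ to the indices $1,\dots,q$, and degree $2$ to the index $q+1$. The degrees in every term add up to $2$. After shifting the labels on one leg, $\CW_q$ is a tight block tensor with six blocks.

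\begin{proof}[Proof of Theorem~\ref{th:cw}]
Each leg has three parts, so $h_\ell(P)\le\log3$. Taking for $a$ the leg of smallest entropy in the definition of $\gamma$ shows that $\gamma(P)\le\max_\ell h_\ell(P)\le\log3$ for all $P$.

The uniform distribution on the blocks $(0,1,1)$, $(1,0,1)$, $(1,1,0)$ has
\[
H_1=H_2=H_3=\Lambda:=\log3+\tfrac23\log(q/2).
\]
With $\mu=\max\{2,1+p\}$ it follows that $\rho(p,\kappa)\ge\Lambda/(\mu+\kappa)$. So $\kappa\rho(p,\kappa)\ge\log3$ as soon as $\frac23\kappa\log(q/2)\ge\mu\log3$. This holds under the hypothesis, because $\frac32\log3<2.4$. Apply Theorem~\ref{th:main}.
\end{proof}

\subsection{The dual exponent of the Coppersmith--Winograd tensors}

The number $t$ from the introduction is the positive root of $3t^2+qt=1$. Put $Z=1+qt+t^2=2(1-t^2)$. By definition, $(1+A_q)\log r=2\log Z-\log t$.

\begin{lemma}\label{lem:type}
If $H_1(P)=\log r$, then $H_2(P)+H_3(P)\le(1+A_q)\log r$. There is a distribution $P^*$ with
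\[
H_1(P^*)=\log r,\qquad H_2(P^*)=H_3(P^*)=\tfrac12(1+A_q)\log r,\qquad\gamma(P^*)\le g_q .
\]
\end{lemma}
\begin{proof}
Let $e_\ell$ be the expected degree on leg $\ell$. The quantity $H_\ell(P)$ is the entropy of the distribution that picks a part according to $P$ and then a uniform variable in it. If $H_1(P)=\log r$, this distribution is uniform on the first leg. Then $e_1=1$, and so $e_2+e_3=1$.

Compare with the distribution that gives a variable of degree $j$ the probability $t^j/Z$. Gibbs' inequality yields $H_\ell(P)\le\log Z-e_\ell\log t$. Adding the cases $\ell=2,3$ proves the first claim.

Let $u=t^2/Z$ and define
\begin{gather*}
P^*(2,0,0)=\frac1r,\qquad P^*(1,1,0)=P^*(1,0,1)=\frac q{2r},\\
P^*(0,2,0)=P^*(0,0,2)=u,\qquad P^*(0,1,1)=\frac1r-2u .
\end{gather*}
The last entry is nonnegative: this is equivalent to $(q+3)t^2\le1$, and $(q+3)t^2\le qt+3t^2=1$. The first marginal is $(1/r,q/r,1/r)$, so $H_1(P^*)=\log r$ and $h_1(P^*)=g_q$. The other two marginals both equal
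\[
\bigl(\tfrac12+u,\ \tfrac12-2u,\ u\bigr)=(1,\ qt,\ t^2)/Z .
\]
So $e_2=e_3=\frac12$ and Gibbs' inequality is an equality on these legs. Finally, $h_2(P^*)=h_3(P^*)$ gives $\gamma(P^*)\le h_1(P^*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dual}]
Suppose that $\omega_{\CW_q}(p,\kappa)=2$. By~\eqref{eq:barrier} and Lemma~\ref{lem:barrier} we have $\rho(p,\kappa)\ge\log r/(2+\kappa)$. As $H_1\le\log r$ always holds, a maximiser $P$ has $H_1(P)=\log r$ and
\[
H_2(P),\,H_3(P)\ \ge\ \frac{1+p+\kappa}{2+\kappa}\log r .
\]
Lemma~\ref{lem:type} then gives $p\le A_q-\frac\kappa2(1-A_q)$. This proves the upper bounds in (i) and (ii).

For the lower bound in (ii), take $p=A_q-\frac\kappa2(1-A_q)$. Then $P^*$ is a maximiser in~\eqref{eq:rho}, and $\rho(p,\kappa)=\log r/(2+\kappa)$. The condition $\kappa\ge\kappa_q$ is equivalent to $g_q\le\kappa\rho(p,\kappa)$. Theorem~\ref{th:main} gives $\omega_{\CW_q}(p,\kappa)=2$.

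For the lower bound in (i), let $p=A_q-(1-\alpha)g_q/\log r$. There is nothing to prove if $p<0$. Otherwise Theorem~\ref{th:free} applies with $P^*$ and $\rho=\frac12\log r$, and gives $\omega_{\CW_q}(p,0)\le2$. Finally, $q\ln(1+2/q)\le2$ implies
\[
\frac{g_q}{\log r}\le\frac2r\Bigl(1+\frac1{\ln r}\Bigr)\le\frac4r .\qedhere
\]
\end{proof}

\subsection{Some explicit values}

We have $t=q^{-1}+O(q^{-3})$, and hence
\[
A_q=\frac{\log\bigl(4q/(q+2)\bigr)}{\log(q+2)}+O(q^{-2}),\qquad\frac{g_q}{\log r}=\frac{2+o(1)}q .
\]
In characteristic zero, $\alpha\ge1/2$ therefore gives $0\le A_q-\alpha_q(0)\le(1+o(1))/q$. The entries of Table~\ref{tab} are the formulas of Theorem~\ref{th:dual}, rounded in the safe direction.

\begin{remark}
The closed form differs slightly from the numerically computed table in~\cite{CLLZ}. For example, $A_2=\log_4(256/27)-1\approx0.6226$ and $A_{10}\approx0.4884$, where that table has $0.6218$ and $0.4914$. The table was evaluated at $\theta_1=0.999999$, where the error of the solver is multiplied by a factor of order $10^6$.
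\end{remark}

\end{document}
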